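\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wH}{\mathbf{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\wGP}{\mathbf{GP}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ind}[1]{[\![#1]\!]}
\newcommand{\apode}{\mathrm{s}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\runin}[1]{\bigskip\noindent\textbf{\textsf{#1}}}
\newcommand{\banner}[1]{\bigskip\bigskip\noindent{\LARGE\textsf{#1}}}

\title{Hopf monoids and the cube axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

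\begin{document}
\maketitle

\begin{abstract}
Aguiar and Ardila proved that the antipode of a generalized permutahedron is the signed sum of its faces. Faces make sense in every linearized Hopf monoid, and we determine how far their theorem extends. In a commutative Hopf monoid, either of two mirror-image \emph{cube axioms}, which involve only compositions of three sets, gives an explicit cancellation-free antipode formula. Conversely, the antipode of the Hadamard square $\wH\times\wH$ is a signed sum of faces only if $\wH$ is commutative and satisfies one of these axioms. We also characterize when all multiplicities equal one. If $\wH$ is commutative and both axioms fail, then computing the sign of an antipode coefficient of $\wH\times\wH$ is $\sharpP$-hard. There are two applications:\\
1. We recover the antipodes of generalized permutahedra and of lattices of order ideals, and we find those of semigraphoids, invertible matrices, subgroups of direct powers, and quadratic Boolean functions.\\
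2. We show that convex geometries, hypergraphs, and cubic Boolean functions have no efficiently checkable cancellation-free antipode formula, unless the polynomial hierarchy collapses.
\end{abstract}

\section{Introduction}

\noindent\textbf{\textsf{Antipodes and faces.}}
A connected Hopf monoid $\wH$ is \emph{linearized} if it has a basis $\rH$ in which each product is a basis element and each coproduct $\Delta_{S,T}(x)$ is either zero or a tensor $x|_S\otimes x/_S$ of basis elements. For $x\in\rH[I]$ and a composition $F$ of $I$, put $x_F=\mu_F\Delta_F(x)$. The nonzero $x_F$ are the \emph{faces} of $x$. Takeuchi's formula for the antipode reads
\begin{equation}\label{e:tak}
\apode_I(x)=\sum_{F\vDash I}(-1)^{\ell(F)}x_F ,
\end{equation}
where $\ell(F)$ is the number of parts. The antipode problem asks for a version of this sum without cancellation.

A function $t\in\Rb^I$ determines the composition $F$ that lists its level sets in increasing order, and we write $x_t=x_F$. The \emph{fiber} of a face $y$ of $x$ is $\{t\in\Rb^I: x_t=y\}$. When $\wH$ is commutative, $y$ is uniquely a product of indecomposable elements. We call their ground sets the \emph{blocks} of $y$, and we write $c(y)$ for the number of blocks.

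The main theorem of Aguiar and Ardila \cite[Theorem 7.1]{AA} says that for generalized permutahedra
\begin{equation}\label{e:AA}
\apode_I(x)=\sum_{y\text{ face of }x}(-1)^{c(y)}\,y .
\end{equation}
Their proof rests on the convexity of the fibers, which are normal cones. Marshall and Martin \cite{MM} later proved \eqref{e:AA} for lattices of order ideals, whose fibers need not be convex. For simple graphs the same formula holds with positive multiplicities \cite{HM,AA}. For arbitrary Boolean functions it fails: a face can cancel completely (Example \ref{ex:lost}).

Less is known about general linearized Hopf monoids. Benedetti and Bergeron \cite{BB} found a cancellation-free formula for the noncommutative Hadamard product $\mathbf L\times\wH$ with linear orders. For commutative and cocommutative $\wH$ they obtained a signed sum over orientations of hypergraphs. Foissy \cite{Foi} expresses antipode coefficients, under suitable hypotheses, through universal polynomial invariants. In the commutative and cocommutative case these are chromatic polynomials of hypergraphs evaluated at $-1$. We look for the condition that makes such coefficients count something.

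\runin{The cube axioms.}
Write $AB$ for a disjoint union $A\sqcup B$.

\begin{definition}
A commutative linearized Hopf monoid satisfies the \emph{left}, respectively \emph{right}, \emph{cube axiom} if for all nonempty disjoint $A,B,C$ and all $x,y\in\rH[ABC]$,
\begin{align}
x_{AB,C}=x_{B,AC}=x_{BC,A}=y\quad&\Longrightarrow\quad x=y,\tag{L}\\
x_{C,AB}=x_{AC,B}=x_{A,BC}=y\quad&\Longrightarrow\quad x=y.\tag{R}
\end{align}
A composition $F$ is \emph{greedy} for $x$ if $x_F\neq0$ and no block of $x_F$ can be moved from its part of $F$ to the preceding part without changing $x_F$. (A part that becomes empty is dropped.)
\end{definition}

\begin{theorem}\label{t:main}
Let $\wH$ be a commutative linearized Hopf monoid and let $x\in\rH[I]$.
\begin{enumerate}
\item If $\wH$ satisfies \textup{(L)}, then we have the \textbf{cancellation-free} formula
\[
\apode_I(x)=\sum_{F\text{ greedy for }x}(-1)^{c(x_F)}\,x_F .
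\]
The multiplicity of a face $y$ is the number of connected components of its fiber.
\item If all fibers in $\wH$ are closed under pointwise minimum, then \textup{(L)} holds and the antipode is given by the \textbf{cancellation-free} and \textbf{grouping-free} formula \eqref{e:AA}.
\end{enumerate}
\end{theorem}

Replacing $\wH$ by $\wH^{cop}$ reverses all compositions and leaves \eqref{e:tak} unchanged. So there is a mirror theorem for (R) and pointwise maximum.

The hypotheses of Theorem \ref{t:main} pass to Hadamard products, and we prove that they are the weakest ones that do. Say that a linearized Hopf monoid, commutative or not, has a \emph{signed face formula} if there are signs $\varepsilon(y)=\pm1$ such that every face $y$ of every $x$ occurs in $\apode_I(x)$ with a nonzero coefficient of sign $\varepsilon(y)$.

\begin{theorem}[Universality]\label{t:univ}
Let $\wH$ be any linearized Hopf monoid.
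\begin{enumerate}
\item $\wH\times\wH$ has a signed face formula if and only if $\wH$ is commutative and satisfies \textup{(L)} or \textup{(R)}.
\item It has one with all coefficients $\pm1$ if and only if $\wH$ is commutative and its fibers are all closed under minimum or all closed under maximum.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:hard}
Let $\wH$ be a commutative linearized Hopf monoid that satisfies neither \textup{(L)} nor \textup{(R)}. Then some basis element of $\wH\times\wH$ occurs in antipodes with both signs, and computing the sign of an antipode coefficient in $\wH\times\wH$ is $\sharpP$-hard.
\end{theorem}

The square cannot be removed from these two statements in general (Remark \ref{r:square}), although it can in the examples of Application B.

\runin{Application A. New antipode formulas.}
The cube axioms take a few lines to verify and need no polytope. They give the first two groups of rows of Table \ref{tab}. In particular, the formula for normal fans of generalized permutahedra extends to semigraphoids, whose fans need not be polytopal.

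\runin{Application B. Formulas that do not exist.}
Ma \cite{Ma} points out that no cancellation-free antipode formula is known for convex geometries. Marshall and Martin \cite{MM} remark that the antipode of simplicial complexes under join appears intractable. We prove that in both cases even the signs are $\sharpP$-hard to compute. The same is true for Boolean functions of degree $3$, while degree $2$ has a formula.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
objects & property & antipode & source\\ \hline\hline
generalized permutahedra & min-closed & formula \eqref{e:AA} & \cite{AA}\\
lattices of order ideals & min-closed & formula \eqref{e:AA} & \cite{MM}\\
subgroups of $G^I$ & min-closed & formula \eqref{e:AA} & here\\ \hline
simple graphs & (L), (R) & greedy formula & \cite{HM,AA}\\
semigraphoids & (L), (R) & greedy formula & here\\
invertible matrices & (L), (R) & greedy formula & here\\
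quadratic Boolean functions & (L), (R) & greedy formula & here\\ \hline
cubic Boolean functions & neither & signs $\sharpP$-hard & here\\
convex geometries & neither & signs $\sharpP$-hard & here\\
hypergraphs, complexes under join & neither & signs $\sharpP$-hard & here\\ \hline
\end{tabular}
\caption{Hopf monoids on the two sides of the dichotomy.}\label{tab}
\end{table}

\runin{Sources of the method.}
Cube conditions are classical in Garside theory \cite{DDGKM} and in concurrency theory \cite{GM}, and Lemma \ref{l:garside} adapts the standard induction of the former. Greedy compositions are modeled on the Cartier--Foata normal form \cite{CF}. The axioms are related to the hexagon axiom for convex rank tests \cite{MPSSW}. The split between min-closed and max-closed relations echoes the work of Bodirsky and K\'ara on temporal constraint problems \cite{BK}. Our hardness proofs start from a theorem of Goldberg and Jerrum \cite{GJ}, and the gadget in Case 1 of Lemma \ref{l:edges} is close to a construction of Zhang and Dong \cite{ZD}.

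\subsection{Outline}
Part 1 (Sections \ref{s:prelim}--\ref{s:ex}) proves Theorem \ref{t:main} and gives Application A. Part 2 (Sections \ref{s:net}--\ref{s:hardex}) proves Theorems \ref{t:univ} and \ref{t:hard} and gives Application B.

\subsection{Conventions}
The ground field has characteristic $0$, and we follow \cite{AA,AM} for Hopf monoids. All Hopf monoids are connected and linearized, and ``element'' means basis element. The basis of a Hadamard product consists of pairs, with $(x,x')_F=(x_F,x'_F)$; this is zero if either entry is. We write $\ind{P}$ for $1$ if $P$ is true and $0$ otherwise. Hardness refers to polynomial-time Turing reductions.

\banner{PART 1: The antipode formula.}

\section{Preliminaries 1: Blocks and minors}\label{s:prelim}

Recall that $\Delta_{S,T}(u\cdot v)=u\otimes v$ for $u\in\rH[S]$ and $v\in\rH[T]$. Thus the factors of a product are determined by their ground sets.

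\begin{lemma}\label{l:two}
Suppose $x=u\cdot v=u'\cdot v'$, where $u,v,u',v'$ have ground sets $S,T,S',T'$. Put $A=S\cap S'$ and $C=T\cap S'$. Then
\[
x=u|_A\cdot v|_C\cdot u/_A\cdot v/_C,\qquad u=u|_A\cdot u/_A,\qquad v=v|_C\cdot v/_C .
\]
\end{lemma}

\begin{proof}
Compatibility gives $u'\otimes v'=\Delta_{S',T'}(u\cdot v)=(u|_A\cdot v|_C)\otimes(u/_A\cdot v/_C)$, which is the first equation. Applying $\Delta_{S,T}$ to it gives the other two.
\end{proof}

Suppose that $\wH$ is commutative. Say that $x$ \emph{splits along} $S$ if $x=u\cdot v$ with $u\in\rH[S]$. By Lemma \ref{l:two}, these sets $S$ form a Boolean algebra, and $x$ is a product of indecomposable elements on its atoms. The atoms are the blocks of $x$. For a union of blocks $K$, we write $x_{(K)}$ for the factor of $x$ on $K$. Compatibility also gives $(u\cdot v)_t=u_t\cdot v_t$, where $t$ is restricted to each ground set.

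For $K\subseteq L\subseteq I$, let the \emph{minor} $x[K,L]$ be the middle factor of $\Delta_{K,L-K,I-L}(x)$, or $0$ if this coproduct vanishes.

\begin{lemma}\label{l:minors}
Let $I=S_1\sqcup\cdots\sqcup S_k$ and $K_i=S_1\cdots S_i$. Then
\[
\Delta_{S_1,\dots,S_k}(x)=x[K_0,K_1]\otimes\cdots\otimes x[K_{k-1},K_k].
\]
\end{lemma}

\begin{proof}
Compute the left side by splitting off $S_1,S_2,\dots$ in turn. By coassociativity, if the first $i-1$ steps are nonzero, then step $i$ applies $\Delta_{S_i,I-K_i}$ to $x/_{K_{i-1}}$. This step is nonzero exactly when $x[K_{i-1},K_i]\neq0$, and then it splits off this minor.
\end{proof}

\section{The antipode under the cube axiom}\label{s:antipode}

Throughout this section $\wH$ is commutative. Fix $x,y\in\rH[I]$, and let $\Bc$ be the set of blocks of $y$. We identify a subset of $\Bc$ with its union, and we call blocks \emph{letters}.

\subsection{Cells, chains, and routes}

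For $K\subseteq L\subseteq\Bc$, call $[K,L]$ a \emph{cell} if $x[K,L]=y_{(L-K)}$. A \emph{$K$-chain} is a composition $(S_1,\dots,S_k)$ of $\Bc-K$ such that each $[K_{i-1},K_i]$ is a cell, where $K_i=KS_1\cdots S_i$.

\begin{lemma}\label{l:cells}
\begin{enumerate}
\item Every subinterval of a cell is a cell.
\item A composition $F$ of $I$ has $x_F=y$ if and only if it is an $\emptyset$-chain.
\item Assume \textup{(L)}, and let $A,B,C$ be nonempty. If $[K,KAB]$, $[K,KBC]$ and $[KB,KABC]$ are cells, then so is $[K,KABC]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $[K',L']$ be a subinterval of the cell $[K,L]$. Apply $\Delta_{K'-K,L'-K',L-L'}$ to the middle factor $y_{(L-K)}$ of $\Delta_{K,L-K,I-L}(x)$, and use Lemma \ref{l:minors}.

2. If $x_F=y$, then $y$ splits along each part of $F$, so the parts are unions of blocks. Both directions now follow from Lemma \ref{l:minors}.

3. By part 1, $[KAB,KABC]$ is a cell. By Lemma \ref{l:minors} and coassociativity, $x'=x[K,KABC]$ is nonzero and $x'_{AB,C}=y_{(ABC)}$. In the same way, $x'_{B,AC}$ and $x'_{BC,A}$ equal $y_{(ABC)}$. Now (L) gives $x'=y_{(ABC)}$.
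\end{proof}

A \emph{$K$-route} is a $K$-chain whose parts are single letters, and we write it as a word. Suppose $a,b$ are consecutive letters of a route, $M$ consists of $K$ and the letters before them, and $[M,Mab]$ is a cell. Then \emph{swapping} $a$ and $b$ gives another route. Let $\sim$ be the equivalence relation generated by swaps. By Lemma \ref{l:cells}.1, all routes that refine a given chain are equivalent, so each chain belongs to a well-defined \emph{class}.

\begin{lemma}\label{l:comp}
The classes of $\emptyset$-chains correspond to the connected components of the fiber of $y$.
\end{lemma}

\begin{proof}
The fiber lies in $\Rb^\Bc$, and it is the union of the relatively open braid cones of the $\emptyset$-chains. The composition of any point of $\Rb^\Bc$ near $t$ refines that of $t$, so the cones of one class form an open set. This set is connected. Indeed, the cone of a chain lies in the closure of the cone of each route refining it, and two routes that differ by a swap refine a common chain.
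\end{proof}

\subsection{First letters}

In this subsection we assume (L).

\begin{lemma}\label{l:garside}
Let $au\sim bv$ be $K$-routes with first letters $a$ and $b$. If $a=b$, then $u\sim v$. If $a\neq b$, then $[K,Kab]$ is a cell, and there is a $Kab$-route $w$ with $u\sim bw$ and $v\sim aw$.
\end{lemma}

\begin{proof}
We use induction on $|\Bc-K|$. Write $au\approx bv$ when the conclusion holds. This relation is reflexive and symmetric, and it holds for routes that differ by one swap. So it suffices to prove that it is transitive.

Let $au\approx bv\approx cz$. If $a=b$ or $b=c$, then $au\approx cz$ is immediate. Otherwise $[K,Kab]$ and $[K,Kbc]$ are cells, and there are $w,w'$ with
\[
u\sim bw,\qquad aw\sim v\sim cw',\qquad z\sim bw'.
\]
Apply the induction hypothesis to the $Kb$-routes $aw\sim cw'$. If $a=c$, then $w\sim w'$, and so $u\sim z$. If $a\neq c$, then $[Kb,Kabc]$ is a cell, and $w\sim cw''$ and $w'\sim aw''$ for some $w''$. By Lemma \ref{l:cells}.3, $[K,Kabc]$ is a cell. Hence $[K,Kac]$ is a cell, and
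\[
u\sim bcw''\sim c\,(bw''),\qquad z\sim baw''\sim a\,(bw''). \qedhere
\]
\end{proof}

For a class $\gamma$ of $K$-routes, let $D(\gamma)$ be the set of first letters of its routes.

\begin{lemma}\label{l:first}
Let $S\subseteq D(\gamma)$ be nonempty. Then $[K,KS]$ is a cell, and there is a class $\gamma/S$ of $KS$-routes such that the chains in $\gamma$ with first part $S$ are exactly the $(S,F')$ with $F'$ a chain in $\gamma/S$. Moreover, $D(\gamma)-S\subseteq D(\gamma/S)$.
\end{lemma}

\begin{proof}
For $b\in D(\gamma)$, Lemma \ref{l:garside} shows that $\gamma/b=\{u:bu\in\gamma\}$ is a single class and that $D(\gamma)-b\subseteq D(\gamma/b)$. We iterate this. Any ordering of $S$ begins a route in $\gamma$, the remainders of these routes form a single class, and its first letters include $D(\gamma)-S$. Once $[K,KS]$ is known to be a cell, this class does not depend on the ordering, and the description of the chains follows.

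We prove that $[K,KS]$ is a cell by induction on $|S|$. The case $|S|\le2$ is covered by Lemma \ref{l:garside}. Otherwise write $S=aBc$, where $a,c$ are letters. By induction, $[K,KaB]$ and $[K,KBc]$ are cells. Since $a,c\in D(\gamma/B)$, so is $[KB,KS]$. Now apply Lemma \ref{l:cells}.3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}.1]
Let $\gamma$ be a class of $K$-routes and let $m=|\Bc-K|$. We prove two claims by induction on $m$; both are trivial for $m=0$.

\emph{The chains in $\gamma$ satisfy $\sum_F(-1)^{\ell(F)}=(-1)^m$.} The first part of a chain in $\gamma$ is a nonempty subset of $D(\gamma)$. By Lemma \ref{l:first} and induction, the sum equals
\[
\sum_{\emptyset\neq S\subseteq D(\gamma)}-(-1)^{m-|S|}=(-1)^m .
\]

Call a $K$-chain greedy if $[K_{i-1},K_ib]$ is not a cell for any $i\geq 1$ and any $b\in S_{i+1}$. For $K=\emptyset$ this agrees with the earlier definition, by Lemma \ref{l:cells}.

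\emph{There is exactly one greedy chain in $\gamma$, and its first part is $D(\gamma)$.} A greedy chain has a greedy tail. So consider a chain $F=(S_1,F')$ in $\gamma$ with $F'$ greedy. If $F'$ is empty, then $F$ is greedy and $S_1=D(\gamma)$. Otherwise, induction gives $S_2=D(\gamma/S_1)\supseteq D(\gamma)-S_1$. For $b\in S_2$, the interval $[K,KS_1b]$ is a cell if and only if $b\in D(\gamma)$. One direction is Lemma \ref{l:first}. For the other, if this interval is a cell, then $(S_1b,S_2-b,S_3,\dots)$ is a chain that shares a refinement with $F$, so it lies in $\gamma$. Hence $F$ is greedy exactly when $S_1=D(\gamma)$, and the claim follows.

Now take $K=\emptyset$. Each class contributes $(-1)^{c(y)}y$ to \eqref{e:tak} and contains one greedy composition. By Lemma \ref{l:comp}, the classes are the components of the fiber.
\end{proof}

\subsection{Multiplicity one}

Theorem \ref{t:main}.2 follows from Theorem \ref{t:main}.1 and the next result.

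\begin{proposition}\label{p:min}
All fibers in $\wH$ are closed under minimum if and only if $\wH$ satisfies \textup{(L)} and all fibers are connected.
\end{proposition}

\begin{proof}
Suppose the fibers are closed under minimum. Under the hypothesis of (L), the fiber of $y$ contains the functions with values $(0,0,1)$ and $(1,0,0)$ on $(A,B,C)$. So it contains $0$, which says that $x=y$. Next, if $s$ and $t$ lie in a fiber, then so does the path $\lambda\mapsto\min(s+\lambda,t)$, $\lambda\in\Rb$. This path starts at a translate of $s$ and ends at $t$, so the fiber is connected.

Conversely, assume (L). We show that each class $\gamma$ is closed under minimum.

First we claim that deleting a letter $b\in D(\gamma)$ from a chain $(S_1,\dots,S_k)$ in $\gamma$ gives a chain in $\gamma/b$. If $b\in S_1$, this follows by refining the chain. Otherwise $b\in D(\gamma/S_1)$. By induction on $k$, deleting $b$ from $(S_2,\dots,S_k)$ gives a chain in $\gamma/(S_1b)=(\gamma/b)/S_1$. Since $S_1\subseteq D(\gamma/b)$, Lemma \ref{l:first} lets us put $S_1$ in front.

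Now let $s,t\in\Rb^{\Bc-K}$ give chains in $\gamma$, and let $P$ be the lowest level set of $\min(s,t)$. It is the first part of one of the two chains or the union of both first parts, so $P\subseteq D(\gamma)$. By the claim, the restrictions of $s$ and $t$ to $\Bc-KP$ give chains in $\gamma/P$. By induction on $|\Bc-K|$, so does their minimum. Lemma \ref{l:first} then shows that $\min(s,t)$ gives a chain in $\gamma$.
\end{proof}

\section{Polytopes, posets, semigraphoids, matrices, and groups}\label{s:ex}

\subsection{$\wGP$: Generalized permutahedra}

In $\wGP$ and its unbounded version $\wGP_+$, the face $x_t$ is the face of the polyhedron $x$ on which $t$ is minimal \cite[Section 5]{AA}. So the fiber of $y$ is, up to sign, the relative interior of its normal cone. It is cut out by equations $t_i=t_j$ and inequalities $t_i<t_j$ \cite[Section 3]{PRW}, and these conditions are preserved by minimum. The fiber is open in $\Rb^\Bc$, so $c(y)=|I|-\dim y$. Thus Theorem \ref{t:main}.2 contains the theorem of Aguiar and Ardila.

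\subsection{$\mathbf{LOI}$: Lattices of order ideals}

An element of the Hopf monoid $\mathbf{LOI}$ of \cite{MM} is given by a poset on a subset of $I$. The face $x_t$ keeps an element $b$ exactly when $t_b\le t_a$ for all $a<b$. It keeps a relation $a<b$ between kept elements exactly when $t_a=t_b$ \cite[Section 4]{MM}. So a fiber is cut out by conditions of the forms
\[
t_b\le t_a,\qquad t_b<t_a,\qquad t_b=t_a,\qquad t_b>\min_{a<b}t_a .
\]
All of these are preserved by minimum. This recovers the formula of Marshall and Martin. It also proves \eqref{e:AA} for Hadamard products such as $\mathbf{LOI}\times\wGP_+$.

\subsection{An independence criterion}

\begin{lemma}\label{l:indep}
Let $\wH$ be commutative. Suppose that $x\in\rH[ABC]$ splits along $A$ whenever $x|_{AB}$ and $x/_B$ are defined and split along $A$. Then $\wH$ satisfies \textup{(L)} and \textup{(R)}.
\end{lemma}

\begin{proof}
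Under the hypothesis of (L), $y$ splits along $A$, $B$ and $C$. Its factors $x|_{AB}$ and $x/_B$ therefore split along $A$. Hence $x$ does too, and $x=x_{BC,A}=y$. For (R), use $x|_{AC}$ and $x/_C$ instead.
\end{proof}

In each example below we verify this criterion, so Theorem \ref{t:main}.1 gives the antipode.

\begin{example}[Simple graphs and quadratic functions]
For simple graphs, with disjoint union and induced subgraphs, the criterion is clear. The path $abc$ has nine greedy compositions:
\[
\begin{gathered}
(abc),\quad (ab,c),\quad (c,ab),\quad (a,bc),\quad (bc,a),\\
(ac,b),\quad (b,ac),\quad (a,b,c),\quad (c,b,a).
\end{gathered}
\]
The last four give the edgeless graph, which therefore has coefficient $-4$.

Let $\mathbf{BF}$ be the Hopf monoid of Boolean functions \cite[Section 12.1]{AA}. Its elements are the $z:2^I\to\Rb$ with $z(\emptyset)=0$. The product is the sum, and $z[K,L](E)=z(K\cup E)-z(K)$. The functions
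\[
z(E)=\sum_{i\in E}a_i+\sum_{\{i,j\}\subseteq E}a_{ij},
\]
with coefficients of arbitrary signs, form a submonoid. Such a function splits along $A$ exactly when $a_{ij}=0$ for all $i\in A$ and $j\notin A$. Minors keep the coefficients $a_{ij}$, so the criterion holds.
\end{example}

\begin{example}[Semigraphoids]
A \emph{semigraphoid} on $I$ is a set of statements $(A,B\,|\,K)$ about disjoint subsets of $I$. It is symmetric in $A$ and $B$, contains every $(A,\emptyset\,|\,K)$, and obeys the chain rule
\[
(A,BC\,|\,K)\iff(A,B\,|\,K)\text{ and }(A,C\,|\,BK).
\]
The minor $x[K,L]$ consists of the statements $(A,B\,|\,M)$ within $L-K$ such that $(A,B\,|\,KM)\in x$. A statement belongs to a product when its intersections with the two ground sets belong to the two factors. The Hopf axioms follow directly from these definitions.

We claim that $x$ splits along $S$ if and only if $(S,T\,|\,\emptyset)\in x$, where $T=I-S$. Necessity is clear. Conversely, by the chain rule $x$ is determined by its statements $(i,j\,|\,K)$, and it contains all those with $i\in S$ and $j\in T$. For $i,j$ on one side and $k$ on the other, expanding $(i,jk\,|\,K)$ in two ways gives $(i,j\,|\,K)\Leftrightarrow(i,j\,|\,Kk)$. Hence $x=x|_S\cdot x|_T$. The criterion is now the chain rule itself.

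Semigraphoids correspond to the fans that coarsen the braid fan \cite{MPSSW}, and not all of these fans are polytopal \cite{HMSSW}. So this extends the antipode formula of \cite{AA} for normal fans to all such fans.
\end{example}

\begin{example}[Invertible matrices]
Take the invertible $I\times I$ matrices over a field, with block diagonal sum as product. If the submatrix $M_{S,S}$ is invertible, let $\Delta_{S,T}(M)$ be its tensor product with the Schur complement $M_{T,T}-M_{T,S}M_{S,S}^{-1}M_{S,T}$. Otherwise let $\Delta_{S,T}(M)=0$. Coassociativity is the quotient formula for Schur complements. The faces of $M$ are the diagonal factors of its block LDU decompositions.

If $M|_{AB}$ splits along $A$, then $M_{A,B}$ and $M_{B,A}$ vanish. The off-diagonal blocks of $M/_B$ are then $M_{A,C}$ and $M_{C,A}$. This proves the criterion.
\end{example}

\begin{example}[Subgroups]
Fix a group $G$, finite or infinite, and take the subgroups $X\le G^I$ under direct product. Let $X|_S=X\cap G^S$, and let $X/_S$ be the projection of $X$ to $G^{I-S}$. Suppose $X|_{AB}$ and $X/_B$ split along $A$, and let $g\in X$. Some $h\in X$ has $h_A=g_A$ and $h_C=1$. Then $h\in X|_{AB}$, so $(g_A,1,1)\in X$. This proves the criterion.

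Here the fibers are also connected, so \eqref{e:AA} holds. Indeed, let $b$ be the first letter of one route, and let $K$ be the set of letters before $b$ in a second route. Then $X\cap G^b=y_{(b)}$ is the projection of $X|_{Kb}$ to $G^b$, so $X|_{Kb}$ splits along $b$. We may therefore swap $b$ to the front of the second route, and conclude by induction applied to $X/_b$.
\end{example}

\banner{PART 2: The converse.}

\section{Preliminaries 2: Networks and their integrals}\label{s:net}

\subsection{Euler integration}

For a step function $f$ on $\Rb$, let $\int f$ be the sum of its values on the open intervals between breakpoints, minus the sum of its values at the breakpoints. Thus a nonempty open interval has integral $1$, and a point has integral $-1$.

Suppose $W:\Rb^V\to\Rb$ depends only on the relative order of the coordinates. Integrating the variables in any order gives
\begin{equation}\label{e:int}
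\int W=\sum_{F\vDash V}(-1)^{|V|-\ell(F)}\,W(F),
\end{equation}
because each new variable either creates a part or joins one. The indicator function of a nonempty open convex polyhedron has integral $1$, as one sees by integrating one variable at a time.

\subsection{Networks}

A \emph{left relation} is a function $Z:\Rb^3\to\{0,1\}$ that depends only on the relative order of the coordinates, has open support, and satisfies
\[
Z(a,b,c)=1\ \text{ if } b<\max(a,c),\qquad Z(a,a,a)=0 .
\]
We call $Z'$ a \emph{right relation} if $Z'(-a,-b,-c)$ is a left relation. The \emph{basic pair} is $Z=\ind{b<\max(a,c)}$ and $Z'=\ind{b>\min(a,c)}$.

Fix a left relation $Z$ and a right relation $Z'$. A \emph{network} $N$ is a finite set $V$ of variables together with a list of \emph{constraints} $Z(a,b,c)$ or $Z'(a,b,c)$, where $a,b,c\in V$ need not be distinct. Let $W_N$ be the product of the constraints. A function is \emph{realizable} if a positive multiple of it arises from some $W_N$ by integrating out some variables. Products and integrals of realizable functions are realizable. Put
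\[
E_v(a,c)=1+v\ind{a=c}.
\]

\begin{lemma}\label{l:edges}
There are rational numbers $v>0$ and $w\in(0,1]$ such that $E_v$ and $E_{-w}$ are realizable.
\end{lemma}

\begin{proof}
After replacing $Z$ by $Z(a,b,c)Z(c,b,a)$, and similarly for $Z'$, we may assume that both relations are symmetric in $a$ and $c$. Up to this symmetry, the value of $Z$ is undetermined only when $a<b=c$, when $a<c<b$, and when $a=c<b$.

\emph{Case 1: $Z=1$ when $a<b=c$.} Since the support is open, $Z=1$ also when $a<c<b$. Hence $Z(a,a,c)=E_{-1}(a,c)$. Let $\delta=1$ if $Z$ vanishes when $a=c<b$, and let $\delta=0$ otherwise. Then
\[
\int Z(s,b,c)\,ds=1+\ind{b=c}+\delta\ind{c<b}.
\]
Multiply this by the same function with $b$ and $c$ exchanged. The product is $4$ when $b=c$ and $1+\delta\le2$ otherwise, as required. The mirror argument applies if $Z'=1$ when $a>b=c$.

\emph{Case 2: $Z=0$ when $a<b=c$, and $Z'=0$ when $a>b=c$.} Now $Z(a,a,c)=\ind{a<c}$ is realizable. Since the support is open, $Z-\ind{b<\max(a,c)}$ is one of
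\[
0,\qquad \ind{a<b}\ind{c<b},\qquad \ind{a<c<b}+\ind{c<a<b}.
\]
So it is a sum of $\kappa\in\{0,1,2\}$ indicator functions of open convex sets. Also
\begin{equation}\label{e:ie}
\ind{b<\max(a,c)}=\ind{b<a}+\ind{b<c}-\ind{b<a}\ind{b<c}.
\end{equation}
Consider the open box $a'<a$, $b'>b$, $c'<c$. It always meets each of the $\kappa$ convex sets. It meets one of the three convex sets in \eqref{e:ie} exactly when $(a,b,c)$ lies in that set. Therefore
\begin{align*}
M(a,b,c)&:=\iiint\ind{a'<a}\ind{b<b'}\ind{c'<c}\,Z(a',b',c')\,da'\,db'\,dc'\\
&\phantom{:}=\kappa+\ind{b<\max(a,c)}
\end{align*}
is realizable. Symmetrically, $M'=\kappa'+\ind{b>\min(a,c)}$ is realizable for some $\kappa'\in\{0,1,2\}$. Put $p=(\kappa+1)(\kappa'+1)$. Then
\[
\int M(a,s,c)M'(a,s,c)\,ds=\kappa\kappa'+\kappa+\kappa'+\ind{a\neq c}=p\,E_{-1/p}(a,c).
\]

Next, let $e=\ind{b<b'}$. Expand $\ind{b<\max(a,c)}\ind{b'>\min(a,c)}$ using \eqref{e:ie} and its mirror image, and integrate over $a$ and $c$. The nine terms add up to $2+2e-4e+e=2-e$. Each of the two factors alone has integral $1$. Hence
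\[
Q(b,b'):=\iint M(a,b,c)M'(a,b',c)\,da\,dc=p+\ind{b\ge b'} .
\]
Finally, $Q(b,b')Q(b',b)=p(p+1)E_{1/p}(b,b')$.
\end{proof}

For a graph $G=(V,E)$, let $\mathcal Z(G;q,v)=\sum_{E'\subseteq E}q^{k(E')}v^{|E'|}$, where $k(E')$ is the number of components of $(V,E')$. We use the following result.

\begin{theorem}[Goldberg--Jerrum {\cite[Theorem 1, Region C]{GJ}}]\label{t:GJ}
Fix rational numbers $q$ and $v$ with $v>0$ and $1+q/v<-1$. Given $G$, it is $\sharpP$-hard to decide whether $\mathcal Z(G;q,v)$ is positive, negative, or zero.
\end{theorem}

\begin{proposition}\label{p:net}
For any left relation $Z$ and right relation $Z'$, some network has $\int W_N<0$, and computing the sign of $\int W_N$ is $\sharpP$-hard. For the basic pair, both statements hold for networks in which each constraint involves three distinct variables.
\end{proposition}

\begin{proof}
Take $v$ and $w$ from Lemma \ref{l:edges}. We have
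\[
\int E_{-w}(a,s)E_{-w}(s,c)\,ds=(1+2w)\,E_{-w'}(a,c),\qquad w'=\frac{w^2}{1+2w}\le\frac w3 .
\]
Applying this twice, we may assume $0<w\le1/9$. Multiplying $E_v$ by $E_{-w}$ multiplies $1+v$ by $1-w$. If $1+v\geq3/2$, the new value still exceeds $1$. Repeating this step, we may assume $0<v<1/2$.

Let $G$ be a graph. Deleting a loop divides $\mathcal Z$ by $1+v$, so assume there are none. Replace each edge by a copy of a fixed network that realizes $E_v$. This gives a network $N$ of linear size. By \eqref{e:int}, $\int W_N$ is a positive multiple of
\[
\int\prod_{ij\in E}E_v(t_i,t_j)=\sum_{E'\subseteq E}v^{|E'|}(-1)^{|V|-k(E')}=(-1)^{|V|}\mathcal Z(G;-1,v).
\]
Since $1-1/v<-1$, Theorem \ref{t:GJ} gives the hardness. If $G$ consists of $m$ parallel edges, the displayed quantity is $2-(1+v)^m$, which is negative for large $m$.

For the basic pair, take $M=Z$ and $M'=Z'$ in Case 2. No constraint then repeats a variable.
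\end{proof}

\section{Universality of the cube axioms}\label{s:univ}

Suppose $\wH$ is commutative and $x,y\in\rH[ABC]$ violate (L). Let $Z(a,b,c)=\ind{x_t=y}$, where $t$ takes the values $a,b,c$ on $A,B,C$. Since $y$ splits along $A$, $B$ and $C$, Lemma \ref{l:cells} shows that the support of $Z$ is closed under refinement, and hence open. The three compositions in (L) and their refinements are exactly those with $b<\max(a,c)$. So $Z$ is a left relation. Likewise, a violation $x',y'$ of (R) gives a right relation $Z'$.

\begin{proposition}\label{p:real}
In this situation, let $N$ be a network in which every variable occurs in a constraint. One can construct in polynomial time elements $X,Y$ of $\wH\times\wH$ such that the coefficient of $Y$ is $(-1)^{|V|}\int W_N$ in $\apode(X)$ and $(-1)^{|V|}$ in $\apode(Y)$.
\end{proposition}

\begin{proof}
First we show that $x$ has a block of size $d\ge3$. Otherwise each block would lie within one part of one of the three compositions in (L). Its factor would then be unchanged in $y$, and we would have $x=y$. Let $u$ be the factor of $x$ on a block of size $d\geq 3$. Since $u$ is indecomposable, $u_t=u$ exactly when $t$ is constant.

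List each constraint $d$ times, which does not change $W_N$. For each listed constraint $Z(a,b,c)$, take a new copy of the set $ABC$, and assign the points of $A$, $B$, $C$ to the variables $a$, $b$, $c$ respectively. Do the same for the constraints $Z'$, using the ground set of $x'$.

Let $p_1,\dots,p_m$ be the points assigned to a variable $a$. The number $m$ is a positive multiple of $d$. Add new disjoint $d$-sets $U_1,\dots,U_m$, and let $I_a$ consist of these sets and the points $p_j$. Choose disjoint $d$-sets $U'_1,\dots,U'_m$, where $U'_j$ consists of $p_j$, one point of $U_j$, and $d-2$ points of $U_{j+1}$, with indices modulo $m$. One point of each $U_j$ is left over. Partition these $m$ points into further $d$-sets $U'_j$. As $d\ge3$, a function is constant on each $U_j$ and each $U'_j$ if and only if it is constant on $I_a$.

Let $I=\bigsqcup_aI_a$. Define $X_1\in\rH[I]$ to be the product of a copy of $x$ or $x'$ for each listed constraint and a copy of $u$ on each set $U_j$. Define $Y_1$ in the same way, with $y$ and $y'$ in place of $x$ and $x'$. Let $X_2\in\rH[I]$ be the product of copies of $u$ on all the sets $U'_j$. Put $X=(X_1,X_2)$ and $Y=(Y_1,X_2)$.

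Faces are computed factor by factor. So $X_t=Y$ if and only if $t$ is constant on each $I_a$ and its values there satisfy all the constraints. Similarly, $Y_t=Y$ if and only if $t$ is constant on each $I_a$. The two coefficients now follow from \eqref{e:tak} and \eqref{e:int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
Variables that occur in no constraint can be deleted without changing $\int W_N$. So the theorem follows from Propositions \ref{p:net} and \ref{p:real}. The inputs used are products of relabeled copies of the five fixed elements $x,y,x',y',u$, presented as lists of factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:univ}]
Commutativity, each cube axiom, and closure of fibers under minimum or maximum all pass to Hadamard products. So the ``if'' statements follow from Theorem \ref{t:main} and its mirror image.

Conversely, suppose $\wH\times\wH$ has a signed face formula. If $\wH$ is not commutative, then there are indecomposable $u\in\rH[S]$ and $v\in\rH[T]$ with $y:=u\cdot v\neq v\cdot u$. Suppose $y=u'\cdot v'$ is a nontrivial factorization, with $u'\in\rH[S']$. Lemma \ref{l:two} forces $S'=S$ or $S'=T$, and the second option gives $y=v\cdot u$. Hence $y_F=y$ only for $F=(I)$ and $F=(S,T)$. These two terms cancel, so the face $(y,y)$ is missing from $\apode(y,y)$. This contradiction shows that $\wH$ is commutative. By Theorem \ref{t:hard}, it satisfies (L) or (R). This proves part 1.

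Now suppose that all coefficients are $\pm1$ and, say, (L) holds. The coefficient of $(y,y)$ in $\apode(x,x)$ equals that of $y$ in $\apode(x)$. By Theorem \ref{t:main}.1, all fibers in $\wH$ are connected. By Proposition \ref{p:min}, they are closed under minimum.
\end{proof}

Theorem \ref{t:hard} also rules out formulas of other shapes. Call a cancellation-free antipode formula \emph{checkable} if its terms are indexed by strings $w$ of polynomial length, and a polynomial-time algorithm decides from $(x,y,w)$ whether $w$ indexes a term $+y$ of $\apode(x)$, a term $-y$, or neither. The greedy formula is checkable whenever faces, blocks, and equality can be computed in polynomial time.

\begin{corollary}\label{c:PH}
If the sign of an antipode coefficient is $\sharpP$-hard to compute, then there is no checkable cancellation-free formula, unless the polynomial hierarchy collapses.
\end{corollary}

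\begin{proof}
Such a formula would place both positivity and negativity of a coefficient in $\mathsf{NP}$. Then $\mathsf P^{\sharpP}\subseteq\mathsf P^{\mathsf{NP}}$. By Toda's theorem $\mathsf{PH}\subseteq\mathsf P^{\sharpP}$ \cite{Toda}, the hierarchy collapses to $\mathsf P^{\mathsf{NP}}$.
\end{proof}

\section{$\mathbf{BF},\mathbf{HG},\mathbf{CG}$: Boolean functions, hypergraphs, convex geometries}\label{s:hardex}

In the following Hopf monoids, networks can be encoded without passing to the square.

Let $\mathbf{HG}$ be the cocommutative Hopf monoid of hypergraphs of \cite{BB}, with disjoint union and induced subhypergraphs. It differs from the hypergraph Hopf monoid of \cite{AA}. Let $\mathbf{Simp}$ be the Hopf monoid of simplicial complexes of \cite{MM}, with join and induced subcomplexes.

A \emph{convex geometry} on $I$ is an intersection-closed family $\Cc$ of \emph{closed} sets, containing $\emptyset$ and $I$, in which each closed set other than $I$ can be enlarged by one point to a closed set. In the Hopf monoid $\mathbf{CG}$ \cite{Ma}, the closed sets of a product are the unions of closed sets of the factors. The minor $\Cc[K,L]$ is $\{M-K:M\in\Cc,\ K\subseteq M\subseteq L\}$ if $K,L\in\Cc$, and it is zero otherwise. An \emph{implication} $P\to e$ requires every closed set containing $P$ to contain $e$.

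\begin{theorem}\label{t:three}
In each case below, some element occurs in antipodes with both signs, and computing the sign of an antipode coefficient is $\sharpP$-hard. In particular, Corollary \ref{c:PH} applies.
\begin{enumerate}
\item $\mathbf{BF}$, for functions given as integer polynomials of degree at most $3$ in the variables $\xi_i=\ind{i\in E}$.
\item $\mathbf{HG}$ and $\mathbf{Simp}$, given by edges, respectively minimal nonfaces, of size at most $3$.
\item $\mathbf{CG}$, given by implications with at most $3$ premises.
\end{enumerate}
\end{theorem}

\begin{proof}
For each network $N$ used in Proposition \ref{p:net}, we construct $x$ and $y$ such that the blocks of $y$ are indexed by $V$ and the fiber of $y$ is the support of $W_N$. Then $y$ has coefficient $(-1)^{|V|}\int W_N$ in $\apode(x)$ and $(-1)^{|V|}$ in $\apode(y)$, which proves the theorem. In parts 1 and 3 we use the basic pair, with distinct variables in each constraint.

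1. Take $I=V$ and $y=0$. Let $x$ be the sum of a term $\xi_a\xi_c(1-\xi_b)$ for each constraint $Z(a,b,c)$ and a term $\xi_b(1-\xi_a)(1-\xi_c)$ for each constraint $Z'(a,b,c)$. We have $x_t=0$ exactly when $x$ vanishes on all the Boolean intervals $[K_{i-1},K_i]$ of the composition of $t$. The terms are nonnegative, so each must vanish there. For the first kind of term this means $t_b<\max(t_a,t_c)$. For the second it means $t_b>\min(t_a,t_c)$.

2. Let $Z=Z'$ be the relation ``not all three equal''. This is Case 1 of Lemma \ref{l:edges}, and each constraint used there involves at least two distinct variables. Let $x$ be the hypergraph on $V$ with an edge $\{a,b,c\}$ for each constraint, and let $y$ be edgeless. Then $x_t=y$ exactly when $t$ is constant on no edge. For $\mathbf{Simp}$, let $x$ be the complex of sets that contain no edge, and let $y$ be the full simplex.

3. For each variable $b$, let $I_b$ consist of two points $r_b,g_b$ and one point $e_j$ for each constraint $j$ whose middle variable is $b$. In both $x$ and $y$, let $r_b$ imply every other point of $I_b$. Add the following implications for constraint $j$:
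\[
\begin{array}{c|c|c}
 & \text{in } x & \text{in } y\\ \hline
Z(a,b,c) & \{g_b,r_a,r_c\}\to e_j & \text{none}\\
Z'(a,b,c) & \{g_b,r_a\}\to e_j,\ \ \{g_b,r_c\}\to e_j & g_b\to e_j
\end{array}
\]
Rank the points $e_j$ below the points $g_b$, and these below the points $r_b$. Each conclusion ranks below its premises, so a closed set stays closed when we add a missing point of lowest rank. Thus $x$ and $y$ are convex geometries.

The blocks of $y$ are the sets $I_b$, since $r_b$ implies all of $I_b$. So $x_t=y$ forces $t$ to be constant on each $I_b$; call the value $t_b$. Every implication has a premise in the same $I_b$ as its conclusion, so all unions of the sets $I_b$ are closed in $x$. The minor of $x$ on a level set $L$ of $t$ is described by the implications with conclusion in $L$, after we discard those with a premise on a later level and delete the premises on earlier levels.

Consider a constraint $Z(a,b,c)$, and let $L$ be the level set containing $I_b$. If $t_b<\max(t_a,t_c)$, its implication is discarded, as in $y$. Otherwise $L-\{r_b,e_j\}$ is closed in $y_{(L)}$ but not in the minor.

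Consider a constraint $Z'(a,b,c)$. If $t_b>\min(t_a,t_c)$, its two implications reduce to $g_b\to e_j$, as in $y$. Otherwise $I_b-\{r_b,e_j\}$ is closed in the minor but not in $y_{(L)}$.

Hence $x_t=y$ exactly when all constraints hold.
\end{proof}

The way the input is presented matters. If all $2^{|I|}$ values of a Boolean function are listed, then an antipode coefficient can be computed by dynamic programming in time polynomial in the length of that list.

\begin{example}\label{ex:lost}
Let $z$ be the Boolean function on $\{1,2,3,4\}$ that equals $1$ on $\{1,2\}$ and $\{3,4\}$ and vanishes elsewhere. The fiber of $0$ is the complement of the closed cones $\max(t_1,t_2)\le\min(t_3,t_4)$ and $\max(t_3,t_4)\le\min(t_1,t_2)$. Each cone has integral $0$. They meet in a line, which has integral $-1$. So the fiber is nonempty but has integral $1-0-0-1=0$, and the face $0$ does not occur in $\apode(z)$.
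\end{example}

\begin{remark}\label{r:square}
Let $\wH$ be the Hopf submonoid of $\mathbf{BF}$ generated by the two functions $\xi_a\xi_c(1-\xi_b)$ and $\xi_b(1-\xi_a)(1-\xi_c)$ on three points. They violate (L) and (R) respectively. Nevertheless, $\wH$ itself has a signed face formula. Since the antipode is multiplicative, it suffices to check the indecomposable elements, which have at most three points. Each of their fibers is all of $\Rb^\Bc$, a union of open chambers, or the support of a relation of the basic pair. In each case the integral is positive.
\end{remark}

\appendix
\section{Future directions and open questions}

\begin{itemize}
\item Theorem \ref{t:univ} characterizes the Hopf monoids whose square has a signed face formula. We do not have a criterion for $\wH$ alone, and Remark \ref{r:square} shows that it would have to be different.
\item In a noncommutative Hopf monoid some faces always cancel, but cancellation-free formulas can still exist, as for $\mathbf L\times\wH$ \cite{BB}. Is there a dichotomy like that of Theorems \ref{t:main} and \ref{t:hard} for such formulas?
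\item When both cube axioms fail, some face in $\wH\times\wH$ occurs with the wrong sign. Must some face also have coefficient zero?
\item The cube axioms concern the codimension-two faces of the braid arrangement. What are their analogues for other reflection arrangements?
\end{itemize}

\end{document}
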